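\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathsf{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Relaxation time and approach to ideal coverage in two-dimensional\\
cooperative sequential adsorption with nearest-neighbor exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Sequential adsorption of monomers on the square lattice is considered, with
nearest-neighbor exclusion and a rate $1-n\epsilon$ at sites that have $n$
occupied next-nearest neighbors.
The relaxation time to jamming is found exactly for all $\epsilon<1/4$.
For strong attraction, the jamming coverage is proved to fall short of $1/2$
by an amount of order $|\epsilon|^{-1/3}$, and of order
$|\epsilon|^{-1/(d+1)}$ in $d\ge3$ dimensions.
With the help of recent results on first-passage percolation, the
two-dimensional law is sharpened to an asymptotic equality, whose amplitude
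is expressed through the collision of two stationary growth fronts.
\end{abstract}

\maketitle

Many chemisorbed layers order without reaching equilibrium.
If the adsorbates are immobile and cannot occupy adjacent sites of a square
substrate, they form checkerboard, or $c(2\times2)$, islands on either of the
two sublattices.
Islands on different sublattices cannot merge, and the walls between them
remain in the saturated layer.
Water on Fe(001) and oxygen on Pd(100) have been described in this
way~\cite{ES}, within the framework of random and cooperative sequential
adsorption~\cite{Evans}.

The walls keep the jamming coverage $\theta_J$ below the ideal value $1/2$.
With nearest-neighbor (NN) exclusion alone, series expansions give
$\theta_J\simeq0.36413$~\cite{DWJ,GW}.
Neugebauer and Taraskin~\cite{NT} added an interaction between next-nearest
neighbors (NNN).
In their model the lattice is initially empty, and an empty site with no
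occupied NN and $n$ occupied NNN is filled at the rate
\begin{equation}
 r_n=1-n\epsilon .
\end{equation}
In one dimension they found that the coverage $\theta(t)$ relaxes with the
characteristic time $1/(1-2\epsilon)$.
In two dimensions they estimated $\theta_J$ from a series of order $13$, which
agrees with their simulations for $-2\le\epsilon\le0.1$.
The simulations also indicated a slow convergence to $1/2$ as
$\epsilon\to-\infty$.
The law of this convergence and the two-dimensional relaxation time were not
determined.

A scaling picture of strong attraction was developed, for other choices of
rates, by Evans, Nord, Rabaey and Sanders~\cite{EN,ENR,ES}.
In it the islands behave as the grains of the Kolmogorov--Johnson--Mehl
model~\cite{KJM}.
For the present rates their size would be of order $|\epsilon|^{1/3}$, which
suggests a deficit of order $|\epsilon|^{-1/3}$.
This argument does not control the number of vacancies left by the collision
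of two rough fronts, and we know of no earlier proof of the exponent or of the
existence of an amplitude.

Here we prove three results for the square lattice.
For every $\epsilon<1/4$ there is a constant $0<A<\infty$ such that
$\theta_J-\theta(t)\sim Ae^{-t/\tau}$ as $t\to\infty$, where
\begin{equation}
 \frac1\tau=\begin{cases}1-2\epsilon,&\epsilon\le0,\\
 1-4\epsilon,&0\le\epsilon<1/4.\end{cases}
 \label{eq:tau}
\end{equation}
For all sufficiently negative $\epsilon$,
\begin{equation}
 c\,|\epsilon|^{-1/3}\le\tfrac12-\theta_J\le C\,|\epsilon|^{-1/3},
 \label{eq:order}
\end{equation}
and the same holds with the exponent $1/(d+1)$ in $d\ge3$ dimensions.
(The letters $c,C$ denote positive constants that may change from line to
line.)
The main result is that, as $\epsilon\to-\infty$,
\begin{equation}
 \theta_J=\frac12-\frac\kappa2\,\Gamma\!\left(\frac23\right)
 \left(\frac{\beta}{12|\epsilon|}\right)^{1/3}+o(|\epsilon|^{-1/3}).
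 \label{eq:main}
\end{equation}
Here $2\beta$ is the area of the limit shape of a single island.
The constant $0<\kappa<\infty$ is defined in Eq.~(\ref{eq:kappa}) by a
collision problem that contains no parameter.
The proofs of Eqs.~(\ref{eq:tau}) and (\ref{eq:order}) use only classical
tools.
That of Eq.~(\ref{eq:main}) also uses theorems of Damron and Hanson~\cite{DH}
and of the recent preprint~\cite{OAI}, which are stated below.

We start with two geometrical facts.
An empty site is called \emph{blocked} if it has an occupied NN, and
\emph{available} otherwise.
An available site with $n\ge1$ is \emph{active}.
A \emph{cluster} of a set of sites is a component connected by NN and NNN
steps.
We write $o_0=(0,0)$ and $o_1=(1,0)$.

(A) \emph{A $2\times2$ plaquette that contains both available and unavailable
sites contains an active site.}
Suppose that $\{0,1\}^2$ has no active site and, by symmetry, that $(0,0)$ is
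available while $(1,0)$ is not.
The eight sites around $(0,0)$ are empty, so $(1,0)$ is blocked by $(2,0)$.
Then $(1,1)$ has an occupied NNN and must be blocked.
Since $(2,1)$ is next to $(2,0)$, it is blocked by $(1,2)$.
Now $(0,1)$ has an occupied NNN and must be blocked, necessarily by $(0,2)$.
But $(0,2)$ and $(1,2)$ cannot both be occupied.

(B) \emph{An available site surrounded by eight unavailable sites has
$n\ge2$.}
Otherwise we may take the site to be $(0,0)$, with no occupied NNN except
possibly $(1,1)$.
Then $(-1,0)$ and $(0,-1)$ are blocked by $(-2,0)$ and $(0,-2)$.
This leaves all four NN of $(-1,-1)$ empty, so that $(-1,-1)$ is available, a
contradiction.

These facts determine the temporal approach to jamming.
Let $\lambda$ be the right-hand side of Eq.~(\ref{eq:tau}), and let
$Q=[-m,m]^2$ with an integer $m\ge\lambda+2$.
As long as $o_0$ and some other site of $Q$ are available, the total
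adsorption rate in $Q$ is at least $\lambda'=\lambda+\min(1,\lambda)$.
For $\epsilon\ge0$ this holds because every $r_n\ge\lambda$.
For $\epsilon<0$ every $r_n\ge1$, and we consider the cluster of available
sites containing $o_0$.
If it leaves $Q$, then $Q$ has at least $m$ available sites.
If it is a single site, (B) applies.
Otherwise its first and last sites in lexicographic order are both active by
(A), since each is the only available site of some plaquette.
In the last two cases the rate is at least $2+2|\epsilon|=\lambda'$.

Let $\zeta$ be the first time at which $o_0$ is either unavailable or the only
available site of $Q$.
At most $|Q|$ adsorptions occur in $Q$, so $\zeta$ is stochastically smaller
than a sum of $|Q|$ independent exponential times of rate $\lambda'>\lambda$.
If $o_0$ is available at time $\zeta$, it can no longer be blocked and its
rate $r$ no longer changes.
Moreover $r\ge\lambda$, by (B) when $\epsilon<0$.
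With $\E$ denoting expectation,
\begin{align}
 \theta_J-\theta(t)={}&\E\big[e^{-r(t-\zeta)};\ \zeta\le t,\
 o_0\text{ available at }\zeta\big]\nonumber\\
 &+O\big(P(\zeta>t)\big).
\end{align}
By dominated convergence, $e^{\lambda t}[\theta_J-\theta(t)]$ tends to the
finite limit
$A=\E[e^{\lambda\zeta};\,o_0\text{ available at }\zeta,\,r=\lambda]$.
To see that $A>0$, occupy the four NNN of $o_0$ if $\epsilon\ge0$, and the
sites $\pm(1,1)$, $\pm(2,-1)$ if $\epsilon<0$.
This pattern, with $o_0$ empty, has positive probability at time $1$, and it
leaves $o_0$ to be filled at the constant rate $\lambda$.
Equation~(\ref{eq:tau}) follows.

We turn to the jamming coverage.
Put $|\epsilon|=L^3$ with $L$ large, and change the unit of time so that the
rates become $L^{-3}+n$.
Let $D$ be the event that $o_0$ and $o_1$ both stay empty forever.
As they cannot both be occupied,
\begin{equation}
 P(D)=1-2\theta_J .
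 \label{eq:defect}
\end{equation}

The even and odd sublattices $V_0$ and $V_1$, joined by their NNN bonds, are
square lattices.
Give these bonds independent exponential weights $\omega_{vw}$ of mean one.
For $v,w$ in the same sublattice, the passage time $T(v,w)$ is the least
weight of a path between them, and the almost surely unique minimizing path is
the geodesic.
By the shape theorem~\cite{shape} there is a norm $\mu$ such that, almost
surely, for each $v$,
\begin{equation}
 T(v,w)=\mu(w)+o(|w|)\qquad(w\to\infty).
 \label{eq:shape}
\end{equation}
We denote the area of $\{\mu\le1\}$ by $2\beta$.

It is convenient to confine nucleation to a bounded region.
For an integer $K\ge1$, let $\cP_0$ and $\cP_1$ be Poisson processes of
intensity $1/2$ on $\{\mu\le K\}\times(0,\infty)$, independent of each other
and of the weights.
A point $(\xi,\sigma)\in\cP_i$ produces a \emph{seed} at time $L\sigma$ at the
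site $[L\xi]_i$ of $V_i$ nearest to $L\xi$.
Each site well inside the region thus receives seeds at the rate $L^{-3}$, and
the total rate of even seeds is $\rho=\beta K^2/L$.

Let $t_v\le\infty$ be the time at which $v$ is filled.
Adsorption at $v$ is attempted whenever a seed falls there, and at the times
$t_w+\omega_{wv}$, where $w$ is a NNN of $v$.
An attempt succeeds if $v$ is available, with even sites going first in a tie.
Only finitely many attempts precede any given time.
Since exponential times have no memory, this is the adsorption process with
the term $L^{-3}$ switched off outside the region.
We write $P_K$ for its law.

The basic device is to delay all even seeds by the same time $s$, of either
sign, while keeping the weights and the odd seeds fixed.
Let $t_v$ and $t'_v$ belong to the delays $s$ and $s+\Delta$, with $\Delta>0$.
Then
\begin{equation}
 t'_v\ge t_v+\Delta\ \ (v\in V_0),\qquad t'_v\le t_v\ \ (v\in V_1).
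 \label{eq:mono}
\end{equation}
(Monotonicity between the sublattices is known for noncooperative
adsorption~\cite{PR}.)
To prove this, date a violation at $v$ by $t'_v$ if $v$ is even and by $t_v$
if $v$ is odd.
Take the earliest violation, with even sites first in a tie.
If $v$ is even, it is filled in the primed process by a seed or from an
earlier NNN, which obeys Eq.~(\ref{eq:mono}).
So $v$ is attempted in the unprimed process by the time $t'_v-\Delta<t_v$, and
must then be blocked by an odd site $w$.
This earlier site obeys Eq.~(\ref{eq:mono}), so both $v$ and $w$ are filled in
the primed process, which is impossible.
If $v$ is odd, it is likewise attempted in the primed process by the time
$t_v$.
It is then blocked by an even site that obeys Eq.~(\ref{eq:mono}), and both
sites are filled in the unprimed process, which is again impossible.

Let $R_v$ be the time at which $v$ becomes unavailable.
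Let $W_v$ be the total weight of the bonds that touch $v+[-2,2]^2$.
For any NN pair $v,w$ and any delay,
\begin{equation}
 |R_v-R_w|\le W_v .
 \label{eq:lip}
\end{equation}
Indeed, between these two times a fixed plaquette containing $v$ and $w$
always has an active site, by (A).
A bond can join an occupied site to an available one only for a time not
exceeding its weight, which gives the bound.

Let $I$ be the set of delays for which $D$ occurs.
By Eq.~(\ref{eq:mono}), $o_0$ is filled for the delays in a left half-line and
$o_1$ for those in a right half-line, so $I$ is an interval.
For $s\in I$, the time $R_{o_1}$ is a minimum of $t_v$ over even sites, and
$R_{o_0}$ is a minimum over odd sites.
Hence $R_{o_1}-R_{o_0}$ grows at least as fast as $s$ on $I$, and
Eq.~(\ref{eq:lip}) gives
\begin{equation}
 |I|\le2W_{o_0}.
 \label{eq:length}
\end{equation}
This bound holds however rough the fronts are.

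The time of the first even seed is exponential with rate $\rho$, and it is
independent of the positions of the even seeds and of the gaps between their
times.
Changing it is the same as changing $s$.
For any event $G$ determined by the weights and the odd seeds, it follows that
\begin{equation}
 P_K(D\cap G)\le2\rho\,\E[W_{o_0};G].
 \label{eq:apriori}
\end{equation}
Take the earliest point $(\xi,\sigma)$ of $\cP_1$ with $\mu(\xi)\le1$.
Let $Z=L\sigma+\sum_vW_v$, where the sum runs over a shortest NN path from
$[L\xi]_1$ to $o_0$, chosen independently of the weights.
By Eq.~(\ref{eq:lip}), $R_{o_0},R_{o_1}\le Z$.
By Minkowski's inequality, each moment of $Z/L$ is bounded uniformly in $K$
and $L$.

To remove the cutoff, recall that all these processes can also be built from
independent clocks of rate $5$ at the sites, each ring being accepted with the
appropriate probability~\cite{Harris}.
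Influence travels only along chains of NN or NNN sites whose clocks ring in
succession.
The expected number of such chains of $k$ steps that reach a given site by
time $t$ is at most $(40t)^k/k!$.
Thus, apart from an event of probability $Ce^{-cm}$, the history of a fixed
neighborhood of a site up to time $cm$ is decided by the clocks within
distance $m$.

Let $t=cKL$ with $c$ small.
The probability that $o_0$ and $o_1$ are both blocked by time $t$ is then the
same under $P_K$, $P_{K+1}$ and $P$, up to $Ce^{-cKL}$.
If $D$ occurs but is completed later, then $Z>t$.
By Eq.~(\ref{eq:apriori}) and the Cauchy--Schwarz inequality, this has
probability at most $CK^2L^{-1}P(Z>t)^{1/2}\le C/(K^2L)$ under $P_K$ and
$P_{K+1}$.
Therefore $P_K(D)\to P(D)$ as $K\to\infty$, and
$|P_{K+1}(D)-P_K(D)|\le C/(K^2L)$.
Summation yields
\begin{equation}
 |P(D)-P_K(D)|\le\frac{C}{KL}.
 \label{eq:cutoff}
\end{equation}
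For $K=1$, Eqs.~(\ref{eq:apriori}) and (\ref{eq:cutoff}) give $P(D)\le C/L$.

For the lower bound take $t=CL$, so large that $P(Z\le t)\ge1/2$.
Letting $K\to\infty$, we see that a site is unavailable at time $t$ with
probability at least $1/2$.
It is thus occupied with probability at least $1/10$.
Choose an odd $m$ close to a large constant multiple of $L$.
By the finite speed of influence, $(0,0)$ and $(m,0)$ are both occupied at
time $t$ with probability at least $1/100-o(1)$.
The final occupation cannot then alternate along the segment between them, so
two adjacent sites of the segment stay empty.
Hence $mP(D)\ge1/200$ for large $L$, and Eq.~(\ref{eq:order}) is proved.

In $d\ge3$ dimensions, where NNN differ by two perpendicular unit vectors, we
put $|\epsilon|=L^{d+1}$, so that $\rho=O(K^d/L)$.
We let $R_v$ be the first time at which $v$ is unavailable or has no available
NN.
For a site that ends up blocked, this is still the blocking time.
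If $v,w$ are NN and $R_v\le t<R_w$, then $w$ is available and has both blocked
and available NN.
So $w+e$ is blocked and $w+e'$ is available for some perpendicular unit
vectors $e,e'$.
Suppose that neither $w$ nor $w+e'$ is active.
Then $w+2e$ is occupied and $w+e+e'$ is empty.
The NN of $w+e+e'$ are $w+e'$, a NN of $w+2e$, and NNN of $w+e'$, and all of
these are empty.
Thus $w+e+e'$ is active.
This replaces (A) in the proof of Eq.~(\ref{eq:lip}).
Since $R_v\le t$ forces an occupied site within distance two of $v$, the
remaining steps change only in their constants and give
$c/L\le1/2-\theta_J\le C/L$.

We return to $d=2$ and determine the amplitude.
A \emph{direction} will be a vector $u$ with $\mu(u)=1$.
It is proved in Ref.~\cite{OAI} that, for independent exponential weights on
the square lattice, $\{\mu\le1\}$ is strictly convex and has a $C^1$ boundary.
Consequently $p=\nabla\mu(u)$ satisfies $p\cdot u=1$ and
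\begin{equation}
 p\cdot w<\mu(w)\quad\text{for }w\notin[0,\infty)u .
 \label{eq:strict}
\end{equation}
For such a shape, Theorems~1 and 2 of Ref.~\cite{DH} state that the following
holds almost surely on $V_i$, for each fixed $u$.
From every site $v$ there starts an infinite geodesic $\gamma_v$ with
asymptotic direction $u$, which we call the \emph{ray} of $v$.
It is the limit of the geodesics from $v$ to $z_k$, for every sequence
$z_k\to\infty$ with direction $u$.
Any two rays coalesce, and no doubly infinite geodesic has an end with
direction $u$.
Finally, the Busemann function
\begin{equation}
 h(v)=\lim_{k\to\infty}[T(v,z_k)-T(o_i,z_k)]=-p\cdot v+o(|v|)
 \label{eq:buse}
\end{equation}
exists and has the stated behavior as $v\to\infty$.

Some consequences will be used repeatedly.
We have $h(v)-h(w)\le T(v,w)$.
If $w\in\gamma_v$, equality holds and $\gamma_w$ is the remainder of
$\gamma_v$.
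Also, \emph{only finitely many rays pass through any given site}, since
otherwise K\"onig's lemma would extend a ray to a doubly infinite geodesic.

We further need a bound on the cost of a detour.
Almost surely, for every $v$ and all sequences $w_k,z_k\to\infty$ in its
sublattice with different limiting directions,
\begin{equation}
 \liminf_{k\to\infty}
 \frac{T(v,w_k)+T(w_k,z_k)-T(v,z_k)}{|w_k|}>0 .
 \label{eq:detour}
\end{equation}
The proof is a path-crossing argument of the kind introduced in
Ref.~\cite{AW}.
From a fixed countable dense set choose two directions that separate those of
$w_k$ and $z_k$.
For large $k$ the two corresponding rays from $v$ separate $w_k$ from $z_k$.
The geodesic between these points therefore meets one of the rays, at a site
$x$.
With the Busemann function of that ray,
\begin{align*}
 T(w_k,z_k)-T(v,z_k)&\ge T(w_k,x)-T(v,x)\\
 &\ge h(w_k)-h(v).
\end{align*}
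Equations~(\ref{eq:shape}), (\ref{eq:strict}) and (\ref{eq:buse}) now give
Eq.~(\ref{eq:detour}).

The collision problem is defined by two directions $u_0\ne u_1$, with
gradients $p_0,p_1$, and a real offset $q$.
On $V_i$ we use the rays and the Busemann function of the direction $u_i$.
Put $h_q=h+q$ on $V_0$ and $h_q=h$ on $V_1$.
These are the arrival times of two fronts that come from infinity and ignore
each other.
We say that $v$ \emph{leads} if $h_q(v)<h_q(w)$ for all its NN $w$, and that
$v$ is \emph{safe} if every site of $\gamma_v$ leads.
The ray of a safe site consists of safe sites, and two NN are never both safe.

Let $\phi(v)=(p_0-p_1)\cdot v$.
Equation~(\ref{eq:strict}) gives $\phi(u_0)>0>\phi(u_1)$.
For an even site $v$ and its NN $w$,
\begin{equation}
 h_q(w)-h_q(v)=\phi(v)-q+o(|v|).
 \label{eq:margin}
\end{equation}
Hence all sites far enough along any ray are safe.
For the same reason $o_0$ is safe if $q$ is sufficiently negative, and $o_1$
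is safe if $q$ is sufficiently positive.

The difficulty is that the effects of exclusion might travel along the wall
from arbitrarily far away.
We show that the wall is interrupted.
Call a safe even site $x$ a \emph{gate} if some safe odd site $y$ has
$\|x-y\|_1=3$.
Let $\psi$ be a linear coordinate along the line $\phi=0$.
Let $\nu$ be the product of the law of the weights and Lebesgue measure in
$q$.

(C) \emph{For $\nu$-almost all $(\omega,q)$, there are gates with arbitrarily
large positive and negative values of $\psi$.}
The proof combines counting with a local modification, in the manner of Burton
and Keane~\cite{BK} and of Licea and Newman~\cite{LN}.

Moving the origin to $v\in V_0$ translates the weights and replaces $q$ by
$q_v=q+h(v)-h(v+o_1)$.
This map preserves $\nu$, and it translates $h_q$ up to an additive constant.
Suppose that, on an invariant set of configurations, one can select an even
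site $X$ by a measurable rule that commutes with these maps.
For fixed $M$ the sets $\{X=v,\,|q_v|\le M\}$ are disjoint and have equal
measure.
For $|v|\le N$ they all lie in $\{|q|\le M+2\max_{|w|\le N+1}|h(w)|\}$.
Here $|h(w)|\le T(o_i,w)$ has a fourth moment $O(N^4)$, so the maximum has
mean $O(N^{3/2})$.
There are of order $N^2$ sites $v$, so each of the sets has measure zero.
As $M$ is arbitrary, a selection is possible only on a $\nu$-null set.

By Eq.~(\ref{eq:margin}), gates satisfy $\phi(x)=o(|x|)$, so only finitely
many have $\psi$ in any bounded range.
If gates exist and their $\psi$ is bounded above, we can select the
lexicographically first of those that maximize $\psi$.
The same applies to a lower bound.
Almost everywhere, therefore, either (C) holds or there is no gate at all.

Suppose that the configurations without gates have positive measure.
In such a configuration choose a box $Q=[-N,N]^2$, $N\ge3$, that contains a
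safe site of each parity.
Let $x\in V_0$ and $y\in V_1$ be the last sites of their rays in $Q$.
These are safe and lie on the boundary of $Q$.
Every boundary site has a NNN in the interior of $Q$, and the even interior
sites are connected by NNN bonds.
So a self-avoiding NNN path leads from $x$ through the interior to within
$\ell^1$ distance $3$ of $y$.
Along it the distance to $y$ is odd, exceeds $3$ initially, and changes by at
most $2$ per step.
Stop the path $x=x_0,x_1,\dots,x_k$ when the distance first equals $3$.
No $x_j$ is then a NN of $y$.

Let $B$ be the set of bonds touching $Q$, apart from the first bonds of
$\gamma_x$ and $\gamma_y$.
Let $M$ be an integer larger than all weights in $B$ and than $|h_q|$ on
$[-N-1,N+1]^2$.
There are countably many possibilities for $Q$, $y$, the path, $B$ and $M$, so
we may fix them on a set of positive measure.
Resample the weights in $B$.
With positive probability the bonds of the path receive weights in $(M,2M)$,
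and all other bonds of $B$ become \emph{heavy}, with weights above $(2k+2)M$.

In this event weights have only increased.
If $\gamma_v$ avoids $B$, so do all but finitely many of the geodesics that
converge to it.
(Otherwise infinitely many would share an initial segment containing a bond of
$B$.)
These geodesics and their passage times are unchanged, so $v$ keeps its ray.
This applies to $x$ and $y$.
Let $g$ be given by the new Busemann functions, with the additive constants
chosen so that $g=h_q$ at $x$ and $y$.
Up to an overall constant, $g$ is the new arrival time for some offset $q'$,
and $q'-q$ depends only on the old and new weights.
By Eq.~(\ref{eq:buse}), $g\ge h_q$ everywhere, with equality at the sites
whose old rays avoid $B$.
In particular $x$ and $y$ remain safe.

Now $g(x_j)<(2k+1)M$ for all $j$, whereas $g>(2k+1)M$ at every site of $Q$
whose new ray begins with a heavy bond.
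The new ray of $x_k$ must therefore follow the path back to $x$.
Each $x_j$ with $j\ge1$ leads, because its NN are odd sites of $Q$ other than
$y$, which touch only heavy bonds.
Thus $x_k$ is a gate.

On the other hand, only finitely many rays meet any finite set.
So only finitely many sites change their ray or arrival time, and then only
finitely many change from safe to unsafe or back.
The new configuration has a finite, nonzero number of gates.
Exchanging the old and the resampled weights while replacing $q$ by $q'$
preserves the product of $\nu$ and the law of the resampled weights.
Such configurations therefore have positive $\nu$ measure.
This was excluded above, and (C) is proved.

Take gates $x^+$ and $x^-$ far out on the two sides, with odd partners $y^+$
and $y^-$.
Following their rays up to coalescence gives an even path from $x^+$ to $x^-$
and an odd path from $y^-$ to $y^+$.
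Let $\cC$ be the finite set of safe sites on these paths, and let $\bar\cC$
consist of $\cC$ and its NN.
Replacing each diagonal step by two NN steps, and joining $x^\pm$ to $y^\pm$
by three, we obtain a closed NN walk in $\bar\cC$.

As the gates recede this walk leaves every bounded set, since only finitely
many rays meet such a set.
Measure polar angles from the positive $\psi$ axis, with $\phi>0$ as the upper
half-plane.
The two gates have angles near $0$ and $\pi$.
By Eq.~(\ref{eq:margin}), the even part of the walk has angles in
$(-\pi/4,5\pi/4)$ and the odd part in $(3\pi/4,9\pi/4)$.
The walk thus winds once around the origin.
No NN or NNN step can cross it without touching one of its sites.
We conclude that, almost everywhere, \emph{there is a finite set $\cC$ of safe
sites such that $o_0$ and $o_1$ lie in a finite cluster $U$ of the complement
of $\bar\cC$}.

The outcome of the collision can now be defined.
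Take the first such $\cC$ in a fixed enumeration of the finite sets.
Fill its sites at the times $h_q$, keep their NN empty, and run the adsorption
rule in $U$ without seeds.
Let $\chi(q)=1$ if $o_0$ and $o_1$ both stay empty, and $\chi(q)=0$ otherwise.
We set
\begin{equation}
 \kappa=\E\int_{-\infty}^{\infty}\chi(q)\,\mathrm{d}q .
 \label{eq:kappa}
\end{equation}
The average is over the weights and over $u_0,u_1$, taken as the directions of
two independent uniform points of $\{\mu\le1\}$.

It remains to show that this describes the adsorption process.
Fix $K$, use the same $\cP_0$, $\cP_1$ and $\omega$ for all $L$, and define
\begin{align}
 a_i&=\min_{(\xi,\sigma)\in\cP_i}\big[\sigma+\mu(\xi)\big],\\
 F(v)&=\min_{(\xi,\sigma)\in\cP_i}\big[L\sigma+T([L\xi]_i,v)\big],
 \quad v\in V_i .
\end{align}
Almost surely each $a_i$ is attained at a unique point, and all points of
$\cP_0\cup\cP_1$ have $\xi\neq0$ and different directions.
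Let $u_i$ be the direction of the minimizing point and $z^i_L$ the site of its
seed.
The $u_i$ are independent of $\omega$, so the preceding results apply to them.

By Eq.~(\ref{eq:shape}), $F(o_i)/L\to a_i$, and for fixed $v\in V_i$ and large
$L$ the minimum $F(v)$ is attained at $z^i_L$.
The geodesics from $v$ and $o_i$ to $z^i_L$ eventually both pass through the
point where the two rays coalesce.
Hence $F(v)-F(o_i)=h(v)$ for large $L$.
Consider the delay
\begin{equation}
 s=s_L+q,\qquad s_L=F(o_1)-F(o_0),
\end{equation}
with $q$ fixed, and put $F_s=F+s$ on $V_0$ and $F_s=F$ on $V_1$.
Exclusion can only retard growth, so $t_v\ge F_s(v)$ everywhere.
For each fixed $v$ and all large $L$,
\begin{equation}
 F_s(v)=F(o_1)+h_q(v).
 \label{eq:local}
\end{equation}
All seeds that fall before the time $F(o_1)+O(1)$ come from the finitely many
\emph{early} points, namely those of $\cP_i$ with $\sigma\le a_i+1$.

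(D) \emph{If $v\in V_i$ is safe for the offset $q$, then $t_v=F_s(v)$ for all
large $L$.}
It suffices to show that $F_s(w)<F_s(w')$ for every $w$ on the geodesic from
$z^i_L$ to $v$ and every NN $w'$ of $w$.
By induction from the seed, each such $w$ is then filled at the time $F_s(w)$.

Suppose that the inequality fails for pairs $w,w'$ along a sequence
$L\to\infty$.
If the same $w$ occurs infinitely often, it lies on $\gamma_v$, and
Eq.~(\ref{eq:local}) contradicts the safety of $v$.
We may thus assume that $w\to\infty$ with a limiting direction.
Since $w$ lies on the geodesic, this direction is $u_i$ by
Eq.~(\ref{eq:detour}), and
\begin{equation*}
 F_s(w)=F_s(v)-T(v,w)=F(o_1)-\mu(w)+o(|w|).
\end{equation*}
As $F_s(w')\le F_s(w)\le F_s(v)$, the minimum $F_s(w')$ is attained at an
early point.
Along a subsequence this is always the same point, and its direction differs
from $u_i$.
Applying Eq.~(\ref{eq:detour}) to $o_{1-i}$, $w'$ and the seed of that point
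gives, for some $c>0$,
\begin{align*}
 F_s(w')&\ge F_s(o_{1-i})-T(o_{1-i},w')+c|w|\\
 &=F(o_1)-\mu(w)+c|w|+o(|w|).
\end{align*}
This exceeds $F_s(w)$, a contradiction that proves (D).

For almost every $q$ we apply (D) to the finitely many sites of $\cC$.
For large $L$ they are filled at the times $F(o_1)+h_q$, and their NN stay
empty.
By Eq.~(\ref{eq:lip}), all of $U$ is unavailable by the time $F(o_1)+O(1)$.
No seed falls in $U$ before then, because the seeds of early points recede to
infinity.
All NN and NNN of $U$ lie in $U\cup\bar\cC$.
The evolution in $U$ is therefore the one that defines $\chi(q)$, shifted in
time, and the indicator of $s_L+q\in I$ tends to $\chi(q)$.

Next apply (D) to $o_0$ for one sufficiently negative $q$, and to $o_1$ for
one sufficiently positive $q$.
Together with Eq.~(\ref{eq:mono}), this shows that the intervals $I-s_L$
remain bounded.
Hence, almost surely, $|I|\to\int\chi\,\mathrm{d}q$, while
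$s_L/L\to a_1-a_0$.
In particular $\kappa<\infty$, by Eq.~(\ref{eq:length}).

For a uniform point $\xi$ of $\{\mu\le K\}$, the direction is independent of
$\mu(\xi)$.
So $u_0,u_1$ have the law used in Eq.~(\ref{eq:kappa}) and are independent of
$a_0,a_1$.
For every $\eta>0$, dominated convergence with the bound (\ref{eq:length}) now
gives
\begin{equation}
 \lim_{L\to\infty}\E\big|I\cap[0,\eta L]\big|
 =\kappa\,P(0<a_1-a_0<\eta).
 \label{eq:window}
\end{equation}
Since $a_1-a_0$ is symmetric, the window $[-\eta L,0]$ has the same limit.

The average over delays is easily undone.
Let $s\ge0$.
Even seeds delayed by $s$ have the law of the original ones conditioned to
avoid $[0,s]$.
Even seeds advanced by $s$ have the original law when conditioned to avoid
negative times.
Both conditions have probability $e^{-\rho s}$, so
\begin{equation*}
 e^{-\rho s}P_K(s\in I)\le P_K(D)\le e^{\rho s}P_K(-s\in I).
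\end{equation*}
Integration over $0\le s\le\eta L$ yields
\begin{align}
 LP_K(D)&\ge\eta^{-1}e^{-\beta K^2\eta}\,\E\big|I\cap[0,\eta L]\big|,
 \nonumber\\
 LP_K(D)&\le\eta^{-1}e^{\beta K^2\eta}\,\E\big|I\cap[-\eta L,0]\big|.
 \label{eq:sandwich}
\end{align}

The variables $a_0,a_1$ are independent, and the Poisson void probability
gives
\begin{equation*}
 P(a_i>a)=\exp\Big[-\beta\int_0^a\min(x,K)^2\,\mathrm{d}x\Big].
\end{equation*}
If $f_K$ is their density, then $a_1-a_0$ has a continuous density with the
value $\int f_K^2$ at zero.
Letting $L\to\infty$ and then $\eta\to0$ in Eqs.~(\ref{eq:window}) and
(\ref{eq:sandwich}), we obtain $LP_K(D)\to\kappa\int f_K^2$.
For $a\le K$ we have $f_K(a)=\beta a^2e^{-\beta a^3/3}$, and the range $a>K$
contributes $\frac12\beta K^2e^{-2\beta K^3/3}$ to $\int f_K^2$.
Equation~(\ref{eq:cutoff}) allows us to let $K\to\infty$, with the result
\begin{align}
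 \lim_{L\to\infty}LP(D)
 &=\kappa\beta^2\int_0^\infty a^4e^{-2\beta a^3/3}\,\mathrm{d}a\nonumber\\
 &=\kappa\,\Gamma\!\left(\frac23\right)\left(\frac\beta{12}\right)^{1/3}.
\end{align}
By Eq.~(\ref{eq:defect}) this is Eq.~(\ref{eq:main}).
The lower bound in Eq.~(\ref{eq:order}) shows that $\kappa>0$.

In conclusion, both the long-time and the strong-attraction behavior of the
two-dimensional model have been determined.
For attraction the relaxation time coincides with the one-dimensional value,
while for repulsion it is longer.
In the variable $1-e^{-(1-b\epsilon)t}$ used for the Pad\'e analysis of
Ref.~\cite{NT}, where $b$ was adjustable, the true relaxation corresponds to
$b=2$ and $b=4$, respectively.
The slow convergence to ideal coverage observed there obeys the power law
(\ref{eq:main}), so that halving the deficit asymptotically requires an
eightfold stronger attraction.
The amplitude is the product of an explicit nucleation factor and the
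collision constant $\kappa$.
We have not evaluated $\kappa$ numerically, and in $d\ge3$ we have established
the exponent but not the existence of an amplitude.

\end{document}
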